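# Optimal auxiliary oscillator networks: the asymptotic number of modes needed to replace a Gaussian environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, including the leading constant, how many Lindblad-damped oscillators are needed to replace a Gaussian bosonic environment with a power-law spectral edge. Accuracy is measured by the trace-norm error of the reduced state per unit squared coupling, maximized over all systems. For an Ohmic bath at any fixed temperature, the shortest oscillator chain with error $\varepsilon$ up to time $T$ (in inverse cutoff units) has $(1+o(1))\,\pi^{-2}\ln T\,\ln(\sqrt T/\varepsilon)$ modes when $\ln T\gg\ln\ln(T/\varepsilon)$. A single formula extends this law to sub- and super-Ohmic baths. Unphysical exponential fits need as many terms to leading order, and the most general stationary Gaussian Lindblad networks need half as many modes. The result rests on a two-sided bound for the reduced dynamics, which also gives nearly optimal chains for general environments and an exponential separation between interacting and independent modes.

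## I. Introduction

The environment of an open quantum system usually has infinitely many degrees of freedom, and a simulation can retain only a few. Gaussian environments act on the system through a two-time correlation function alone, so they may be exchanged for any set of damped oscillators with the same correlation function [1]. Independent pseudomodes [2] are the simplest choice, and polynomially many of them suffice for a given accuracy [3].

Mascherpa *et al.* [4] showed that chains of *interacting* damped oscillators are far more economical in practice. They found the parameters by a non-convex search and controlled the error through the bound of Ref. [5]. Their procedure does not guarantee that a good chain exists, and it does not say how short a chain can be.

Much has been learned since. Unconstrained exponential fits need a number of terms at most quadratic in $\ln(T/\varepsilon)$ [6,7]. Such fits can be converted to coupled Lindblad modes under a semidefinite feasibility condition [8]. Every positive-definite sum of $N$ decaying exponentials is realized by $N$ coupled modes [9], the possible geometries have been classified [10], and symmetry-preserving embeddings have been constructed [11]. Closest to the present work, Trowbridge [12] builds physical models with $O(\ln^2)$ modes and proves an $\Omega(\ln^2)$ bound for gapless impurity baths at zero temperature. These results fix orders of growth.

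In this paper we solve the optimization problem posed in Ref. [4] to leading order. Our upper and lower bounds agree in the constant and in the joint dependence on time, accuracy and spectral exponent. They hold at any fixed temperature, and both refer to the error of the reduced state rather than to that of a fit. To our knowledge, no such law was previously available, even for unphysical fits of these environments.

Section II defines and characterizes the error. Section III constructs nearly optimal chains for general environments. Section IV states the main result and its consequences. Section V discusses the origin of the methods and their limitations, and Section VI concludes. The longer proofs are in the Appendices.

## II. Theoretical foundations and scope

### A. Unitary and dissipative environments

We set $\hbar=1$ and measure frequencies in units of the bath cutoff. The symbol $T$ always denotes a time, and $\beta$ is the inverse temperature.

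An arbitrary system couples to a stationary, zero-mean Gaussian environment through $A(t)\otimes G_E(t)$ in the interaction picture. The operator $A(t)$ is Hermitian and strongly continuous, with $\|A(t)\|\le a$, so driving and modulated couplings are allowed. The initial state is a product.

Let $C(t)=\langle G_E(t)G_E(0)\rangle$. Wick's theorem gives the absolutely convergent series

$$
\rho_S(t)=\mathcal T\exp\Big\{-\!\int_0^t\!\mathrm du\!\int_0^u\!\mathrm dv\,[A_l(u)-A_r(u)]\,[C(u-v)A_l(v)-C^*(u-v)A_r(v)]\Big\}\rho_{0S},\tag{1}
$$

where $A_l$ and $A_r$ multiply from the left and from the right.

We call a function on $t\ge0$ *physical* if its extension by $C(-t)=C^*(t)$ is continuous and positive definite. We write

$$
\hat C(\zeta)=\int_0^\infty C(t)e^{-\zeta t}\,\mathrm dt,\qquad \|\hat C\|_\infty=\sup_{\operatorname{Re}\zeta>0}|\hat C(\zeta)|.
$$

Physical functions satisfy $\operatorname{Re}\hat C\ge0$. A function has *order* at most $n$ if it is a matrix element of $e^{Mt}$ for some $n\times n$ matrix $M$. A sum of $n$ exponentials is an example.

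We consider two classes of effective environments with $N$ modes.

*Chains* are the ansatz of Ref. [4]:

$$
H_R=\sum_{n=1}^N\Omega_nb_n^\dagger b_n+\sum_{n=1}^{N-1}g_n(b_n^\dagger b_{n+1}+\text{h.c.}),\qquad F_R=\sum_{n=1}^N(c_n^*b_n+c_nb_n^\dagger).
$$

The operator $F_R$ replaces $G_E$, the Lindblad operators are $\sqrt{\Gamma_n}\,b_n$ with $\Gamma_n\ge0$, and the initial state is the vacuum. If $h$ is the one-particle matrix of $H_R$, then

$$
C^R(t)=c^\dagger e^{Mt}c,\qquad M=-ih-\tfrac12\operatorname{diag}(\Gamma_n),
$$

which has order at most $N$.

*General networks* have any quadratic Hamiltonian, any linear Lindblad and coupling operators, and a stationary zero-mean Gaussian state. Their $2N$ quadratures obey linear equations, so $C^R$ has order at most $2N$.

In both cases, the unitary dilation of the Lindblad equation shows that $C^R$ is physical and that the reduced state is given by Eq. (1) with $C=C^R$ [1].

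### B. The system-independent error

An effective environment is meant to be built once and then used for all systems and coupling strengths. Let $\rho_S^E$ and $\rho_S^R$ be the reduced states produced by the target $C^E$ and by $C^R$. We define

$$
D(T)=\sup\frac{\|\rho_S^R(t)-\rho_S^E(t)\|_1}{a^2},\qquad d=\sup_{T>0}\frac{D(T)}T .\tag{2}
$$

The first supremum runs over all systems, all $a>0$, all initial states and all $t\le T$. Thus $a^2D(T)$ is the best system-independent error bar proportional to the squared coupling, and $d$ is the error rate valid for all times.

Put $\delta C=C^R-C^E$ and

$$
\Phi(t,\omega)=\int_0^t(t-u)\,\delta C(u)\,e^{i\omega u}\,\mathrm du,\qquad \Delta(T)=\sup_{t\le T,\ \omega\in\mathbb R}|\Phi(t,\omega)|.
$$

Let $K_T$ be the operator $(K_Tf)(u)=\int_0^u\delta C(u-v)f(v)\,\mathrm dv$ on $L^2[0,T]$.

**Theorem 1.** *For any two physical correlation functions,*

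$$
\Delta(T)\le D(T)\le4T\|K_T\|\le8\Delta(2T),\qquad \|\delta\hat C\|_\infty\le d\le4\|\delta\hat C\|_\infty .\tag{3}
$$

*Proof.* For $0\le\lambda\le1$ the function $C^E+\lambda\,\delta C$ is physical, so it belongs to a unitary Gaussian environment. Let $\Psi$ purify the initial state of that model, and let tildes denote its Heisenberg operators. Fix a Hermitian system observable $O$ with $\|O\|\le1$.

The series (1) converges uniformly for bounded complex $\lambda$, so it can be differentiated term by term. The derivative inserts one copy of the exponent, with $\delta C$ in place of $C$, under the time ordering. By Wick's theorem, the remaining series is the exact evolution with system operators inserted at the times $v<u$. Hence

$$
\partial_\lambda\operatorname{Tr}[O\rho_S(t)]=-2\operatorname{Re}\int_0^t\!\mathrm du\int_0^u\!\mathrm dv\;\delta C(u-v)\,\langle\xi(u)|\psi(v)\rangle,
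$$

where $\xi(u)=[\tilde O(t),\tilde A(u)]^\dagger\Psi$ and $\psi(v)=\tilde A(v)\Psi$.

Unitarity gives $\|\xi(u)\|\le2a$ and $\|\psi(v)\|\le a$. The double integral is a matrix element of $K_t\otimes\mathbb I$, so the derivative is at most $4a^2t\|K_t\|$ in modulus. Integrating over $\lambda$ gives $D(T)\le4T\|K_T\|$.

For the converse, take three levels with $A(t)=a(e^{i\omega t}|1\rangle\langle2|+\text{h.c.})$ and initial state $(|0\rangle+|1\rangle)/\sqrt2$. By Eq. (1),

$$
\langle1|\rho_S^R-\rho_S^E|0\rangle=-\tfrac12a^2\Phi(t,\omega)+O(a^4).
$$

The trace norm of a Hermitian matrix is at least twice the modulus of any off-diagonal entry. Letting $a\to0$ gives $D\ge\Delta$.

Next, let $w(u)$ equal one on $[0,T]$, fall linearly to zero on $[T,2T]$, and vanish elsewhere. Then $K_T$ is a compression of the convolution with $w\,\delta C$. The Fourier transform of this kernel is $[\Phi(2T,\omega)-\Phi(T,\omega)]/T$, so $T\|K_T\|\le2\Delta(2T)$.

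Finally, conjugating $K_T$ with $e^{-\eta t}$ and using Plancherel's theorem gives $\|K_T\|\le e^{\eta T}\|\delta\hat C\|_\infty$ for every $\eta>0$. Hence $\|K_T\|\le\|\delta\hat C\|_\infty$. Conversely,

$$
\delta\hat C(\eta-i\omega)=\eta^2\int_0^\infty\Phi(t,\omega)e^{-\eta t}\,\mathrm dt,
$$

and $|\Phi(t,\omega)|\le t\,d$ gives $\|\delta\hat C\|_\infty\le d$. ∎

The bounds of Refs. [5,13,14] are exponential in an integral of $|\delta C|$. Equation (3) is linear in $\delta C$ at every coupling strength and accounts for cancellations. It is also tight up to a factor of eight and a doubling of the time. For several independent local baths the errors add, because the baths can be replaced one at a time with the others counted as part of the system.

## III. Construction of effective environments

### A. From exponentials to oscillators

The following two lemmas are proved in Appendix A.

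**Lemma 1.** *Let $C$ be physical, and let $\hat C$ be a strictly proper rational function whose denominator $q$ has degree $n$ and all its zeros in $\operatorname{Re}\zeta<0$.*

*(a) $C$ is the correlation function of a chain with $n$ modes, damped only at one end.*

*(b) If $q$ is real and $n$ is even, general networks with $n/2$ modes approximate $\hat C$ arbitrarily well in $\|\cdot\|_\infty$.*

Part (a) is known [9,10]. Part (b) is a physical-realizability argument of the kind used in linear quantum control [15], and is closely related to the embedding of Ref. [11].

**Lemma 2.** *Let $C$ be physical, and let $f$ be an exponentially decaying function of finite order with $\|\hat f-\hat C\|_\infty\le\delta$, where $\delta>0$. Then there are $w\in\mathbb C$ and $\Lambda>0$ such that $C^R=f+we^{-\Lambda t}$ is physical and $\|\hat C^R-\hat C\|_\infty\le4\delta$.*

In this norm, complete positivity therefore costs at most one oscillator and a factor of four.

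### B. General environments

Let $\mathcal H[C]$ be the Hankel operator with kernel $C(t+t')$ on $L^2(0,\infty)$. Let $\sigma_1\ge\sigma_2\ge\dots$ be the singular values of $\mathcal H[C^E]$, and let $d_N$ be the infimum of $d$ over chains with at most $N$ modes.

**Theorem 2.** *If $\mathcal H[C^E]$ is of trace class, then for all $N\ge1$*

$$
\sigma_{N+1}\le d_N\le32\sum_{k\ge N}\sigma_k .
$$

*Proof.* For a trace-class Hankel operator, balanced truncation gives an exponentially decaying $f$ of order at most $N-1$ with $\|\hat f-\hat C^E\|_\infty\le2\sum_{k\ge N}\sigma_k$ [16,17]. Lemma 2, Lemma 1(a) and Theorem 1 then give the upper bound.

For the lower bound, compress the Hankel kernels to $L^2[0,\tau]$. Up to a reflection, the compression of $\mathcal H[\delta C]$ is a block of $K_{2\tau}$, so its norm is at most $\|\delta\hat C\|_\infty\le d$. The compression of $\mathcal H[C^R]$ has rank at most $N$. The $(N+1)$-th singular value of the compression of $\mathcal H[C^E]$ is therefore at most $d$. Now let $\tau\to\infty$. ∎

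The construction consists of a singular value decomposition, a polynomial factorization and a tridiagonalization. No non-convex search is involved.

## IV. The minimal number of oscillators

### A. Spectral edges

Write $C^E(t)=\int S(\omega)e^{-i\omega t}\,\mathrm d\omega/2\pi$. For $0<r\le1$ and $0<\theta<\pi/2$, let

$$
U_+=\{\omega\ne0:\ -\theta\le\arg\omega\le0\}\cup\{0<|\omega|\le r,\ -\pi/2\le\arg\omega\le0\},
$$

and let $U_-$ be its mirror image in the imaginary axis.

We say that the environment has an *edge of exponent $\alpha>-1$* if, for some $r$ and $\theta$, the restrictions of $S$ to $\pm\omega>0$ continue analytically to functions $S_\pm$ on $U_\pm$ with the following properties.

- **(E1)** $|S_\pm(\omega)|\le\text{const}\cdot|\omega|^\nu e^{-b|\omega|^p}$ for some $\nu>-1$ and $b,p>0$.
- **(E2)** For $0<y\le r$, one has $S_+(-iy)-S_-(-iy)=2\pi i\,m(y)\varphi(y)$. Here $m(y)/y^\alpha$ lies between two positive constants, and $\varphi$ is holomorphic near $0$ with $\varphi(0)\ne0$.

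These conditions cover the usual thermal baths, as shown in Section IV C.

### B. Main result

Let $N_{\rm ch}(T,\varepsilon)$ and $N_{\rm gen}(T,\varepsilon)$ be the smallest numbers of modes for which a chain, or a general network, achieves $D(T)\le\varepsilon$. Put $\ell=\ln T$ and $L=\ln(T/\varepsilon)$, and define

$$
\mathcal N=\frac1{\pi^2}\int_0^{\ell}(L-\alpha x)_+\,\mathrm dx=
\begin{cases}
\dfrac{\ln T}{\pi^2}\Big[\ln\dfrac1\varepsilon+\Big(1-\dfrac\alpha2\Big)\ln T\Big],&\alpha\ell\le L,\\[2ex]
\dfrac{\ln^2(T/\varepsilon)}{2\pi^2\alpha},&\alpha\ell> L.
\end{cases}\tag{4}
$$

**Theorem 3.** *Consider an environment with an edge of exponent $\alpha$, and fix $\kappa\ge1$. For $L\ge2$ and $0\le\ell\le\kappa L$, both $N_{\rm ch}$ and $2N_{\rm gen}$ lie between*

$$
\mathcal N-O(L\ln L)\qquad\text{and}\qquad\mathcal N+O(L\ln L+\ell\sqrt L).\tag{5}
$$

*The lower bound also holds for the order of any function $C^R$, physical or not, with $\Delta(T)\le\varepsilon$. If $\alpha>0$, then in addition*

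$$
d_N=\exp\!\big[-\pi\sqrt{2\alpha N}+O(N^{1/4})\big].\tag{6}
$$

*The implied constants depend only on the environment and on $\kappa$.*

The proof is given in Appendix B. The choice $\kappa=1$ already covers $\varepsilon\le1$. Since $\mathcal N$ is of order $\ell L$, both remainders are negligible when $\ell/\ln L\to\infty$. This includes $T\to\infty$ at fixed or polynomially small $\varepsilon$.

Equation (4) has a simple reading. Memory on the time scale $e^x$ has strength $e^{-\alpha x}$ and must be resolved to the level $e^{-L}$. Each unit interval of $x$ costs $1/\pi^2$ modes per factor $e$ of relative precision.

### C. Working examples

A thermal bath with spectral density $J$ has $S_\pm(\omega)=\pm2J(\pm\omega)/(1-e^{-\beta\omega})$. Choosing $r<2\pi/\beta$ keeps the Matsubara poles outside $U_\pm$. The jump in (E2) is

$$
\frac{4\operatorname{Re}J(iy)}{1-e^{i\beta y}}\quad(\beta<\infty),\qquad 2J(-iy)\quad(\beta=\infty).
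$$

For $J=\pi\omega^se^{-\omega}$ with $s>0$, condition (E1) is immediate. Moreover $J(-iy)=\pi y^se^{-i\pi s/2}e^{iy}$ and $\operatorname{Re}J(iy)=\pi y^s\cos(\pi s/2-y)$.

The Adolphs–Renger density used in Ref. [4] is a positive combination of terms $\omega^5e^{-\sqrt{\omega/\Omega}}$. Each term contributes $y^5e^{-u}\sin u$ to $\operatorname{Re}J(iy)$, where $u=\sqrt{y/2\Omega}$. The resulting exponents are as follows.

| Spectral density | Temperature | $\alpha$ |
|---|---|---|
| $\omega^se^{-\omega}$ | zero | $s$ |
| $\omega^se^{-\omega}$, $s$ an odd integer | nonzero | $s$ |
| $\omega^se^{-\omega}$, any other $s>0$ | nonzero | $s-1$ |
| Adolphs–Renger | nonzero | $9/2$ |

The Ohmic bath has $\alpha=1$ at every temperature. For $\varepsilon\le1$ and $\ell/\ln L\to\infty$, Theorem 3 therefore gives

$$
N_{\rm ch}\sim2N_{\rm gen}\sim\frac1{\pi^2}\,\ln T\;\ln\frac{\sqrt T}{\varepsilon}.
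$$

### D. Bounded coupling and independent modes

The error $D$ is normalized by the squared coupling. At high precision this normalization does not affect the leading term.

**Corollary.** *Fix $a>0$ and an environment with an edge. For $T\ge1$ and $\varepsilon<1/8$, let $N_a$ be the length of the shortest chain such that $\|\rho_S^R(t)-\rho_S^E(t)\|_1\le\varepsilon$ for all $t\le T$ and all systems with $\|A\|\le a$. Then*

$$
N_a=\pi^{-2}\ln T\,\ln(1/\varepsilon)+O(L\ln L+\ell\sqrt L+\ell^2).
$$

For $\ln L\ll\ell\ll L$ the first term dominates. It depends on neither the coupling strength, the temperature nor the edge exponent.

The interactions between the modes are indispensable for the rate (6).

**Theorem 4.** *Let $\alpha>0$, and let $C^R=\sum_{n=1}^Nw_ne^{-(\gamma_n+i\Omega_n)t}$ with $w_n>0$ and $\gamma_n\ge0$. If $d\le\delta$ and $\delta$ is sufficiently small, then*

$$
N\ge\frac{\rm const}{\delta\,\ln^{2/p}(1/\delta)}.
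$$

*The logarithm can be omitted if $S$ has a real zero, as it does at zero temperature.*

Both statements are proved in Appendix C. Independent modes thus need nearly $1/\delta$ oscillators, whereas a chain needs about $\ln^2(1/\delta)/(2\pi^2\alpha)$. Thermal independent modes contribute two terms each and obey the same bound.

## V. Discussion

### A. Relation to earlier work

Theorem 3 sharpens the mode counts of Refs. [6–8,12] for the environments considered here. It is consistent with the time-independent counts of Ref. [7], which fix the $L^1$ error $\delta$ of the correlation function and hence bound the error *rate*. Since $\Delta(T)\le T\delta$, our lower bound shows that their $O(\ln^2(1/\delta))$ estimate has the optimal order for these environments when $\alpha>0$. The lower bound also applies to the figure of merit $\int_0^T(T-u)|\delta C(u)|\,\mathrm du$ of Ref. [4], which dominates $\Delta(T)$.

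Theorem 4 does not conflict with the optimality of independent modes found in Ref. [18]. That result concerns the relative error of a $1/|\omega|$ spectrum on a finite band.

Several ideas in the proofs come from elsewhere:

- Root-exponential rates like Eq. (6) are classical for Hankel matrices and for unconstrained rational approximation [19,20,21].
- The logarithmic integral in our lower bound is Newman's device [20], and linearly tapered pole densities are explained in Ref. [22].
- Contour rotation is used for baths in Refs. [6,7], and rational Gaussian quadrature underlies multipoint Padé approximation [23].
- Lemma 2 adapts the familiar practice of restoring passivity by adding a small resistance.
- Other continuity estimates in the memory kernel appear in Refs. [12,24].

Our contribution is to tie the approximation problem to the reduced dynamics in both directions, and to attain its finite-time optimum within the class of physical environments.

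### B. Limitations

Theorem 3 is asymptotic. Its remainder constants depend on the environment, including its temperature, and have not been optimized. For a handful of modes, Theorem 2 is the relevant statement.

We count oscillators only. Fock-space truncation is not addressed, and the extra mode of Lemma 2 may be very strongly damped. Each bath couples through one bounded system operator.

The zero-temperature Adolphs–Renger bath does not satisfy (E2), although Theorem 2 applies to it. For the unnormalized error of the Corollary, the leading constant remains open when $\ln T$ is comparable to $\ln(1/\varepsilon)$ or larger.

## VI. Conclusions and outlook

For an environment with a power-law edge, the length of the shortest surrogate chain is given to leading order by Eq. (4). Complete positivity, nearest-neighbor coupling and damping at a single site leave this leading term equal to that of an unconstrained exponential fit. General Gaussian networks halve it, and removing the interactions between modes makes the cost of a given error rate exponentially larger. Natural next steps are matrix-valued correlation functions, estimates uniform in temperature, and the joint optimization of mode number and local dimension.

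## Appendix A: Realization in detail

### 1. Proof of Lemma 1

The spectrum $2\operatorname{Re}\hat C(-i\omega)$ is a non-negative polynomial of degree less than $2n$, divided by $|q(-i\omega)|^2$. It therefore equals $|P(-i\omega)/q(-i\omega)|^2$ for some polynomial $P$ of degree less than $n$.

Write $P/q=c^\dagger(\zeta-M)^{-1}v$, where $M$ is an $n\times n$ companion matrix of $q$. Plancherel's theorem gives

$$
C(t)=c^\dagger e^{Mt}Z_0c,\qquad Z_0=\int_0^\infty e^{Mu}vv^\dagger e^{M^\dagger u}\,\mathrm du,\qquad MZ_0+Z_0M^\dagger=-vv^\dagger .
$$

(a) Choose the companion form in which $v$ is cyclic. Then $Z_0>0$, and a change of basis makes $Z_0=\mathbb I$. In that basis $M=-ih-vv^\dagger/2$ with $h$ Hermitian, and $v$ is also cyclic for $h$. In the Lanczos basis generated from $v$, the matrix $h$ is real and tridiagonal. This is a chain with $\Gamma_1=\|v\|^2$ and all other rates zero.

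(b) Choose the transposed companion form, in which $M$ and $c$ are real. By Lyapunov's theorem, the Hermitian matrices $Z_1$ with $MZ_1+Z_1M^T<0$ form a nonempty open set of positive matrices. Since $n$ is even, this set contains a $Z_1$ with invertible imaginary part.

Put $Z=Z_0+\epsilon Z_1$. Then $\det\operatorname{Im}Z$ is a nonzero polynomial in $\epsilon$, so $\operatorname{Im}Z$ is invertible for all small $\epsilon>0$. Replacing $Z_0$ by $Z$ changes $\hat C$ by $O(\epsilon)$ in $\|\cdot\|_\infty$.

A real change of basis turns $2\operatorname{Im}Z$ into the standard symplectic matrix $\Theta$. Introduce quadratures with $[\xi_j,\xi_k]=i\Theta_{jk}$. Because $Z\ge0$, there is a zero-mean Gaussian state with $\langle\xi\xi^T\rangle=Z$.

Consider a Hamiltonian $\frac12\xi^Th\xi$ and Lindblad operators $l_j^T\xi$, and put $X=\sum_jl_jl_j^\dagger$. The commutation relations show that the drift matrix is $\Theta(h-\operatorname{Im}X)$. They also show that the equation for $\langle\xi\xi^T\rangle$ has the inhomogeneous term $\Theta X^*\Theta^T$, where the star denotes entrywise conjugation.

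We choose $X\ge0$ by requiring $\Theta X^*\Theta^T=-(MZ+ZM^T)$. Taking imaginary parts gives

$$
\operatorname{Im}X=-\tfrac12(\Theta^{-1}M+M^T\Theta^{-1}).
$$

Consequently $h=\Theta^{-1}M+\operatorname{Im}X$ is real and symmetric. With this choice the drift is $M$, the Gaussian state is stationary, and $F_R=c^T\xi$ has correlation function $c^Te^{Mt}Zc$. ∎

### 2. Proof of Lemma 2

Let $b=\operatorname{Im}f(0)$ and $g(\omega)=\operatorname{Re}\hat f(-i\omega)$. Since $\operatorname{Re}\hat C\ge0$, we have $g\ge-\delta$. Expanding $\hat f$ at infinity gives a constant $K$ such that $|g(\omega)+b/\omega|\le K/\omega^2$ for all $\omega\ne0$.

Take $w=2\delta\Lambda-ib$. Then $C^R(0)$ is real, and

$$
\operatorname{Re}\hat C^R(-i\omega)=g(\omega)+\frac{2\delta\Lambda^2+b\omega}{\Lambda^2+\omega^2}\ge
\begin{cases}
\dfrac{3\delta}5-\dfrac{|b|}{2\Lambda},&|\omega|\le\Lambda/2,\\[2ex]
\dfrac{2\delta\Lambda^2-2|b|\Lambda-5K}{\Lambda^2+\omega^2},&|\omega|\ge\Lambda/2.
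\end{cases}
$$

For large $\Lambda$ both expressions are positive, so $C^R$ is physical. The added term has norm $|w|/\Lambda$, which is at most $3\delta$ for large $\Lambda$. ∎

## Appendix B: Proof of Theorem 3

Throughout, $\lesssim$ hides constants that depend only on the environment and on $\kappa$.

### 1. Preliminaries

Shrink $r$ so that $\varphi$ is holomorphic on $|y|\le2r$ and $\operatorname{Re}[\varphi(y)/\varphi(0)]\ge1/2$ on $[0,r]$. Deform each real half-axis onto the lower boundary of $U_\pm$ and put $y=i\omega$. Conditions (E1) and (E2) give, for $t\ge0$,

$$
C^E(t)=\int_0^rm(y)\varphi(y)e^{-yt}\,\mathrm dy+\int e^{-yt}\,\mathrm d\varrho(y).\tag{B1}
$$

Here $\varrho$ is a finite complex measure supported in

$$
\Sigma=\{|y|\ge r,\ \operatorname{Re}y\ge|y|\sin\theta\}.
$$

By (E1), its variation outside some radius $R=O(L^{1/p})$ is at most $e^{-L}$.

A *Blaschke product* of degree $n$ is a function $B(y)=\prod_{j=1}^n(y-x_j)/(y+x_j^*)$ with $\operatorname{Re}x_j>0$. It satisfies $|B|\le1$ for $\operatorname{Re}y\ge0$. We use four facts.

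**(i)** Suppose the zeros are real, and put $q_B(y)=\prod_j(y+x_j)$. Since $B(-y)B(y)=1$,

$$
\frac1{y+\zeta}=E_B(y,\zeta)+\frac{B(y)B(\zeta)}{y+\zeta},\tag{B2}
$$

where $q_B(y)q_B(\zeta)E_B$ is a polynomial of degree less than $n$ in each variable.

**(ii)** There is a product $B_0$ with real zeros and degree $O(L\ln L)$ such that $|B_0|\le e^{-L}$ on $\Sigma\cap\{|y|\le R+1\}$. Indeed, for $y\in\Sigma$ with $x\le|y|\le2x$,

$$
\Big|\frac{y-x}{y+x}\Big|^2\le1-\frac49\sin\theta .
$$

It suffices to place $O(L)$ zeros at each of the $O(\ln L)$ points $x=2^jr\le R+1$, $j\ge0$.

**(iii)** (Zolotarev; see Ref. [25].) For $0<y_0<y_1$ and every $n$, there is a product $B$ of degree $n$ with real zeros such that

$$
\max_{[y_0,y_1]}B^2\le4\exp\Big[-\frac{\pi^2n}{\ln(4y_1/y_0)}\Big].
$$

**(iv)** Every product of degree $n$ satisfies

$$
\int_0^\infty\ln|B(y)|^{-2}\,\frac{\mathrm dy}y\le\pi^2n.\tag{B3}
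$$

To see this, rescale a single zero to $e^{i\vartheta}$ and use the symmetry $y\to1/y$. Expanding the logarithm on $(0,1)$ gives the contribution $8\sum_{j\text{ odd}}j^{-2}\cos j\vartheta\le\pi^2$.

### 2. Upper bound

We may assume $T\ge2/r$, since raising $T$ to this value changes $\mathcal N$ by $O(L)$. Choose an even integer $k=O(L)$ with $2^{-k}T\le e^{-L}$. Split the spectrum into two non-negative parts:

$$
S=\chi S+(1-\chi)S,\qquad\chi(\omega)=\frac1{1+(\omega T)^{2k}}.
$$

Call the corresponding physical correlation functions $C_{\rm lo}$ and $C_{\rm hi}$.

*Step 1: low frequencies.* The measure $\chi S\,\mathrm d\omega/2\pi$ has mass at most $4^{-k}C^E(0)$ outside $[-2/T,2/T]$. Discard that mass, and replace the rest by its $k$-point Gaussian quadrature. This rule has positive weights and is exact up to degree $2k-1$.

By Taylor's theorem, the error in $C_{\rm lo}(t)$ for $t\le T$ is at most

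$$
C^E(0)\Big[4^{-k}+\frac{2\cdot4^k}{(2k)!}\Big]\lesssim2^{-k}.
$$

Give the $k$ modes a positive damping small enough to preserve this estimate. The result is physical, and its error contributes $\lesssim T2^{-k}\le e^{-L}$ to $\|K_T\|$.

*Step 2: the regular part of $C_{\rm hi}$.* The filter $\chi$ has $k$ simple poles in the lower half-plane. They lie on $|\omega|=1/T$, and none is on the imaginary axis because $k$ is even. The deformation leading to Eq. (B1) now gives

$$
\hat C_{\rm hi}(\zeta)=\hat f_0(\zeta)+\int\frac{\mathrm d\varrho'(y)}{y+\zeta}+\int_0^r\frac{\varphi(y)\,\mathrm d\mu(y)}{y+\zeta},\qquad \mathrm d\mu=\frac{(yT)^{2k}\,m(y)\,\mathrm dy}{1+(yT)^{2k}}.
$$

The residues form $f_0$, a sum of $k$ decaying exponentials, which we keep exactly. The measure $\mu$ is positive, and $|\varrho'|\le2|\varrho|$ because $rT\ge2$.

In the first integral, discard $|y|>R$ and replace $1/(y+\zeta)$ by $E_{B_0}(y,\zeta)$. This gives a decaying function of order $O(L\ln L)$. Since $|y+\zeta|\ge r\sin\theta$, facts (i) and (ii) bound the error by $\lesssim e^{-L}$ on $\operatorname{Re}\zeta>0$.

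*Step 3: the edge.* In the second integral, the range $y<1/(2T)$ contributes $\lesssim T4^{-k}$ and is discarded. On the remaining range, replace $\varphi$ by its Taylor polynomial $\varphi_k$ of degree $k-1$. Since $|\varphi-\varphi_k|\lesssim2^{-k}$ on $[0,r]$, this costs $\lesssim T2^{-k}$.

Put $\ell'=\ln(2rT)$, $n_b=\lceil\ell'/\sqrt L\rceil$ and $W=\ell'/n_b\le\sqrt L$. Divide $[1/(2T),r]$ into the blocks

$$
I_j=[re^{-(j+1)W},\,re^{-jW}],\qquad 0\le j<n_b.
$$

On $I_j$, take the product $B$ from fact (iii) with degree

$$
n_j=\Big\lceil\frac{W+\ln4}{\pi^2}\,\big(L+\ln n_b+W-\alpha jW\big)_+\Big\rceil .
$$

Form the $(n_j+k)$-point Gaussian rule for the positive measure $\mathrm d\mu/q_B^2$ on $I_j$, and multiply its weights by $q_B^2$. This gives a positive discrete measure $\mu_j$ on $I_j$. It agrees with $\mu|_{I_j}$ on every function $P/q_B^2$ with $\deg P<2n_j+2k$.

These functions include the constant $1$ and, for each $\zeta$, the function $\varphi_k(y)E_{B^2}(y,\zeta)$. Equation (B2), applied to $B^2$, therefore gives

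$$
\Big|\int_{I_j}\frac{\varphi_k\,\mathrm d(\mu-\mu_j)}{y+\zeta}\Big|\lesssim\frac{\mu(I_j)}{\min I_j}\,\max_{I_j}B^2\lesssim e^{W-\alpha jW}\,e^{-\pi^2n_j/(W+\ln4)}\le\frac{e^{-L}}{n_b}.
$$

The total error of the blocks is thus $\lesssim e^{-L}$. The sum $\sum_jW(L-\alpha jW)_+$ is a Riemann sum for $\pi^2\mathcal N$, with error $O(\ell'W+L)$. Hence the number of nodes is

$$
\sum_j(n_j+k)\le\mathcal N+O\big(n_bL+\ell'(W+\ln n_b)\big)=\mathcal N+O(L+\ell\sqrt L).
$$

*Step 4: assembly.* Steps 2 and 3 approximate $\hat C_{\rm hi}$ to within $\lesssim e^{-L}$ in $\|\cdot\|_\infty$. Since $C_{\rm hi}$ is physical, Lemma 2 makes this approximation physical with one more real exponent.

Adding the result of Step 1 gives a physical, exponentially decaying $C^R$ of order

$$
n\le\mathcal N+O(L\ln L+\ell\sqrt L),
$$

with $\|K_T\|\lesssim e^{-L}$. Theorem 1 then gives $D(T)\lesssim\varepsilon$. Increasing $L$ by a constant gives $D(T)\le\varepsilon/2$ and changes $\mathcal N$ by $O(\ell)$. Lemma 1(a) supplies the chain.

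At most $2k$ exponents of $C^R$ are nonreal, namely those of Step 1 and of $f_0$. Thus $\hat C^R$ can be written with a real, stable denominator of even degree at most $n+2k+1$. Lemma 1(b) gives $2N_{\rm gen}\le n+O(L)$.

### 3. Lower bound

Let $C^R$ be any function of order at most $n$. We use only the hypothesis

$$
|\Phi(t,\omega)+\Phi(t,-\omega)|\le2\varepsilon\qquad(t\le T,\ \omega\in\mathbb R).\tag{B4}
$$

It follows from $\Delta(T)\le\varepsilon$, and hence from $D(T)\le\varepsilon$.

*Step 1: a small singular value.* Let $w$ equal one on $[0,T/2]$, fall linearly to zero at $T$, and vanish afterwards. By Eq. (B4) at the times $T$ and $T/2$, the Fourier transform of $w(|u|)\,\delta C(|u|)$ is bounded by $8\varepsilon/T=8e^{-L}$.

Up to a reflection, the operator with kernel $\delta C(t+t')$ on $L^2[0,T/4]$ is a block of the convolution with this function. Its norm is therefore at most $8e^{-L}$. The kernel $C^R(t+t')$ has rank at most $n$.

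Put $\eta=4(L+\ell)/T$ and $C_\eta(t)=e^{-\eta t}C^E(t)$. Multiplying the kernels by $e^{-\eta(t+t')}$ increases neither norm nor rank. The part of $\mathcal H[C_\eta]$ outside $[0,T/4]^2$ has Hilbert–Schmidt norm at most $C^E(0)e^{-\eta T/4}/\eta\lesssim e^{-L}$. Consequently

$$
\sigma_{n+1}(\mathcal H[C_\eta])\lesssim e^{-L}.
$$

We may assume $2\eta<r/e$. Otherwise $T\lesssim L$, so $\mathcal N=O(L\ln L)$ and there is nothing to prove.

*Step 2: test functions.* The Adamjan–Arov–Krein theorem states that a bounded Hankel operator lies within distance $\sigma_{n+1}$ of a Hankel operator of rank at most $n$. By Kronecker's theorem, the latter annihilates every $f$ with $\hat f\in B_1H^2$, for some Blaschke product $B_1$ of degree at most $n$ [26]. Here $H^2$ is the Hardy space of the right half-plane.

Put $B=B_0B_1$. For $x\in[2\eta,r/e]$, define a unit vector $f$ by

$$
\hat f(y)=B(y)\,\frac{\sqrt{2x}}{y+x}.
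$$

Then $|\langle f,\mathcal H[C_\eta]f\rangle|\lesssim e^{-L}$. On the other hand, Eq. (B1) gives

$$
\langle f,\mathcal H[C_\eta]f\rangle=\int_0^rm(y)\varphi(y)\,|\hat f(y+\eta)|^2\,\mathrm dy+\int\hat f(y+\eta)\,\hat f(y^*+\eta)^*\,\mathrm d\varrho(y).
$$

The second integral is $\lesssim e^{-L}$, by fact (ii), the inclusion $\Sigma+\eta\subset\Sigma$ and the choice of $R$.

Divide the first integral by $\varphi(0)$ and take its real part. The integrand is then non-negative, so we may keep only the range $y+\eta\in[x,ex]$. On this range $x/2\le y\le ex\le r$, and we obtain

$$
x^\alpha\int_x^{ex}|B(y)|^2\,\frac{\mathrm dy}y\lesssim e^{-L}.
$$

*Step 3: counting zeros.* The measure $\mathrm dy/y$ has unit mass on $[x,ex]$. Jensen's inequality and $|B|\le1$ give

$$
\int_x^{ex}\ln|B(y)|^{-2}\,\frac{\mathrm dy}y\ge\big(L+\alpha\ln x-O(1)\big)_+ .
$$

Integrate this against $\mathrm dx/x$ over $[2\eta,r/e]$. Each $y$ receives weight at most one, so Eq. (B3) yields

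$$
\pi^2(n+\deg B_0)\ge\int_{1-\ln r}^{\ell-\ln[8(L+\ell)]}\big(L-\alpha u-O(1)\big)_+\,\mathrm du\ge\pi^2\mathcal N-O(L\ln L).
$$

Since $\deg B_0=O(L\ln L)$, we conclude that $n\ge\mathcal N-O(L\ln L)$. Taking $n=N$ for chains and $n=2N$ for general networks completes the proof of Eq. (5).

### 4. The all-time rate

Let $\alpha>0$ and $T=e^{L/\alpha}$, so that $\mathcal N=L^2/(2\pi^2\alpha)$. If $d\le e^{-L}$, then $D(T)\le Te^{-L}$, and the lower bound applies with $\kappa=\max(1,1/\alpha)$.

Conversely, repeat the construction with $\chi=0$. Step 1 and $f_0$ are then absent, and the discarded range $y<1/(2T)$ contributes $\lesssim T^{-\alpha}=e^{-L}$. Every error is now bounded in $\|\cdot\|_\infty$, so $d\lesssim e^{-L}$.

The shortest chain with $d\le e^{-L}$ therefore has $L^2/(2\pi^2\alpha)+O(L^{3/2})$ modes. Inverting this relation gives Eq. (6). ∎

## Appendix C: Bounded coupling and independent modes

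### 1. Proof of the Corollary

Equation (4) gives $\mathcal N=\pi^{-2}\ln T\ln(1/\varepsilon)+O(\ell^2)$. The upper bound follows from Theorem 3 with tolerance $\varepsilon/\max(1,a^2)$.

For the lower bound, take a qubit in the state $(|0\rangle+|1\rangle)/\sqrt2$, with $A(t)=f(t)|1\rangle\langle1|$. Let $f$ be real and continuous, with $f^2\le a_0^2=\min\{a^2,\,1/(T^2C^E(0))\}$. Equation (1) gives exactly

$$
\|\rho_S^R-\rho_S^E\|_1=|e^{-Q^R}-e^{-Q^E}|,\qquad Q=\int_0^t\!\mathrm du\int_0^u\!\mathrm dv\,f(u)\,C(u-v)\,f(v),
$$

and $|Q^E|\le1/2$.

Put $\delta Q=Q^R-Q^E$. If $|\delta Q|\le1$, the distance is at least $e^{-1/2}(3-e)|\delta Q|\ge|\delta Q|/6$. The case $|\delta Q|>1$ cannot occur, because scaling $f$ down until $|\delta Q|=1$ would give a distance above $\varepsilon$. Hence $|\delta Q|\le6\varepsilon$.

Adding the cases $f=a_0\cos\omega t$ and $f=a_0\sin\omega t$ gives

$$
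|\Phi(t,\omega)+\Phi(t,-\omega)|\le24\varepsilon/a_0^2=O(\varepsilon T^2).
$$

This is Eq. (B4) with $L$ replaced by $L-2\ell-O(1)$. For $\ell\le L/4$ and large $L$, Appendix B 3 applies and loses only $O(\ell^2+\ell)$. In the remaining cases the stated remainder already absorbs the main term. ∎

### 2. Proof of Theorem 4

For $\alpha>0$, Eq. (B1) shows that $\hat C^E$ is bounded and continuous up to the imaginary axis. Hence $S$ is continuous and bounded by some $S_{\max}$.

Let $d\le\delta\le1$. By Theorem 1, $\hat C^R$ is bounded, so all $\gamma_n>0$. With $z_n=\Omega_n-i\gamma_n$, the same theorem gives

$$
\Big|\sum_nS_n(\omega)-S(\omega)\Big|\le2\delta,\qquad S_n(\omega)=\frac{2w_n\gamma_n}{|\omega-z_n|^2}.
$$

Fix a bounded interval $I$ with $\int_IS>0$. Choose $\omega_*$ with $S(\omega_*)\le\delta$, and put $\rho=\max_{\omega\in I}|\omega-\omega_*|$. By (E1) we can arrange $\rho=O(\ln^{1/p}(1/\delta))$ for small $\delta$, and $\rho=O(1)$ if $S$ has a real zero. Note that $\sum_nS_n(\omega_*)\le3\delta$.

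Modes with $|z_n-\omega_*|\ge2\rho$ satisfy $S_n\le4S_n(\omega_*)$ on $I$. Together they contribute at most $12\delta$ there.

The remaining modes satisfy $\sum2w_n\gamma_n\le12\rho^2\delta$. Each has height $2w_n/\gamma_n\le S_{\max}+2$ and area

$$
2\pi w_n=\pi\sqrt{(2w_n/\gamma_n)(2w_n\gamma_n)}.
$$

Summing these areas with the Cauchy–Schwarz inequality gives

$$
\int_IS\,\mathrm d\omega\le14\delta|I|+\pi\rho\sqrt{12(S_{\max}+2)N\delta}.
$$

For small $\delta$ this forces $N\ge\text{const}/(\rho^2\delta)$. ∎
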